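# Anytime-feasible distributed resource allocation at accelerated rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Magnússon and Johansson gave a distributed method for resource allocation with local constraints in which every allocation is feasible. Their bounds for accuracy $\epsilon$ are $O(\epsilon^{-5})$ rounds for convex costs and $O(\epsilon^{-4}\log(1/\epsilon))$ for strongly convex costs. Under the same assumptions, and with every allocation still exactly feasible, we obtain $O(\epsilon^{-1/2})$ and $O(\log(1/\epsilon))$. These are the orders of centralized accelerated projected gradient descent. We also prove bounds with explicit constants, improve the nonconvex rate, and show that the original method cannot attain our rates.

## 1. Setting and previous results

The nodes of an undirected graph solve

$$\min_{x\in C} f(x)=\sum_i f_i(x_i),\qquad C=X\cap\mathcal A,\quad X=\prod_iX_i,\quad \mathcal A=\Big\{x:\sum_iA_ix_i=b\Big\}.$$

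Let $\mathcal N_i$ consist of $i$ and its neighbors. Let $S\ne\{0\}$ be the kernel of $[A_1,\dots,A_n]$, and let $S_i$ be the subspace of vectors in $S$ supported on $\mathcal N_i$. Write $P$ and $P_i$ for the orthogonal projections onto $S$ and $S_i$. We use the assumptions of [1].

**(A1)** Each $f_i$ is $L$-smooth on the whole space, and $f^*=\inf_Cf>-\infty$. We have $X=\{x:g_j(x)\le0,\ j=1,\dots,Q\}$, where each $g_j$ is convex, has a Lipschitz gradient and depends on one block. A point $x^0\in\mathcal A$ with all $g_j(x^0)<0$ is given.

**(A2)** Reachability holds: $S_1+\dots+S_n=S$.

Node $i$ knows a radius $r_i>0$ such that $X_i$ contains the ball of radius $r_i$ around $x_i^0$. In [1] the constraints are also $\beta_1$-Lipschitz on $X_i$, so one can take the minimum of $|g_j(x^0)|/\beta_1$ over the node's constraints. Put $r=\min_ir_i$. As in [1], define

$$\eta_i=\frac1{\max_{l\in\mathcal N_i}|\mathcal N_l|},\qquad W=\sum_i\eta_iP_i .$$

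Since $\sum_{i\in\mathcal N_l}\eta_i\le1$, we have $0\preceq W\preceq I$. By (A2), the range of $W$ is $S$. Let $\lambda>0$ be a lower bound on the least nonzero eigenvalue of $W$.

In one **round**, each node exchanges a constant number of block-sized vectors with its neighbors, evaluates one gradient, and computes one projection onto $X_i$ or one proximal step for its own barrier. There is no leader, spanning tree or network-wide aggregation.

A method is **safe** if the allocation $x^k$ in force after round $k$ always lies in $C$, and each change of allocation is a sum of vectors $u_i\in S_i$ computed by the respective nodes. This is the general update scheme of [1].

For nonconvex costs we use the model $q_a$ and the stationarity measure $\Gamma$:

$$q_a(x)=f(a)+\langle\nabla f(a),x-a\rangle+\tfrac L2\|x-a\|^2,\qquad \Gamma(a)=f(a)-\min_Cq_a .$$

On $C$, the measure $\Gamma$ is nonnegative and vanishes exactly at KKT points. Without constraints it equals $\|\nabla f\|^2/(2L)$. Smoothness gives

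$$f\le q_a\le f+L\|\cdot-a\|^2.\tag{1}$$

### Previous results

The method DFM of [1] minimizes $F=f+\rho B$, where $B=\sum_j1/(-g_j)$. Its main theorem has an effective smoothness constant of order $\rho^{-2}$, and accuracy $\epsilon$ requires $\rho$ of order $\epsilon^2$. To my knowledge, the resulting bounds, tabulated in Section 2, are the best known for safe methods under (A1) and (A2).

Later feasible methods either assume more or do not converge exactly.

- Liu et al. [2] obtain exact convergence with rates. Wu, Zhu, Chen and Guan [3] obtain linear convergence for equality coupling under restricted strong convexity. Both assume full-row-rank local matrices and have no local constraint sets.
- Li, De Carli and Dimarogonas [4] allow local sets. Their continuous-time barrier flow converges to within a tunable gap of the optimum.

Without feasibility of the iterates, the usual distributed rate for convex costs is $O(1/k)$; see, for example, [5]. Linear rates are known for strongly convex costs with linear constraints [6, 7]. For a fixed number of nonlinear constraints, Xu [8] attains the unconstrained rates up to logarithms, using a centralized cutting-plane method with approximately feasible output.

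## 2. New results

**Theorem 1.** Under (A1) and (A2) there are safe methods with the following guarantees for all $k\ge2$, where $K$ depends on the instance but not on $k$.

- **(a)** If $f$ is convex and attains its minimum on $C$, then $f(x^k)-f^*\le K/k^2$.
- **(b)** If $f$ is $\sigma$-strongly convex, then $f(x^k)-f^*\le Ke^{-k/K}$.
- **(c)** If the $g_j$ are affine and $C$ is bounded, then $\min_{t\le k}\Gamma(x^t)\le K(\log k)^2/k$, even for nonconvex $f$.

The only parameters the methods use are $L$, $\lambda$, the local radii $r_i$ and, in (b), $\sigma$.

Parts (a) and (b) allow curved constraints. They need no rank condition, uniqueness of multipliers or strict complementarity.

The hypothesis in (a) follows from the assumption in [1] that the initial sublevel set of $F$ is compact. Indeed, if $\{x\in C:f(x)\le f(x^0)\}$ were unbounded, it would contain a ray from $x^0$. Along that ray $f$ and all $g_j$, hence also $F$, would be nonincreasing.

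The next theorem has no hidden dependence on the instance.

**Theorem 2.** Assume (A1) and (A2). Let $\Delta\ge f(x^0)-f^*$ and $0<\epsilon\le\Delta/2$. Safe methods that know the parameters below achieve the following, with absolute implied constants.

**(a)** If $f$ is convex with a minimizer $x^*$ on $C$, and $R\ge\max\{r,\|x^0-x^*\|\}$, then $f(x^k)-f^*\le\epsilon$ after

$$O\left(\frac R{\sqrt\lambda}\Big(\sqrt{\frac L\epsilon}+\frac\Delta{r\epsilon}\Big)\right)\text{ rounds.}$$

**(b)** If $f$ is $\sigma$-strongly convex, the same holds after

$$O\left(\frac1{\sqrt{\sigma\lambda}}\Big(\sqrt L\log\frac\Delta\epsilon+\frac\Delta{r\sqrt\epsilon}\Big)\right)\text{ rounds.}$$

**(c)** For general $f$, let $\operatorname{diam}C\le R_C\le\infty$ and $\Delta'=\Delta+\min\{LR_C^2,48\Delta^2/\epsilon\}$. Then $\min_{t\le k}\Gamma(x^t)\le\epsilon$ after

$$O\left(\frac\Delta{\epsilon\sqrt\lambda}\Big(\log\frac{\Delta'}\epsilon+\frac{\Delta'}{r\sqrt{L\epsilon}}\Big)\right)\text{ rounds.}$$

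The orders of the round counts compare as follows.

| Costs | DFM [1] | Theorem 2 | Theorem 1 |
|---|---|---|---|
| Strongly convex | $\lambda^{-1}\epsilon^{-4}\log(1/\epsilon)$ | $\lambda^{-1/2}\epsilon^{-1/2}$ | $\log(1/\epsilon)$ |
| Convex | $\lambda^{-1}\epsilon^{-5}$ | $\lambda^{-1/2}\epsilon^{-1}$ | $\epsilon^{-1/2}$ |
| Nonconvex | $\epsilon^{-5}$ | $\epsilon^{-3/2}$ for bounded $C$, otherwise $\epsilon^{-5/2}$ | $\epsilon^{-1}\log^2(1/\epsilon)$ for polytopes |

The nonconvex entry for DFM is my translation of its guarantee. The bound in [1] is $\min_{t\le k}\|\nabla F(x^t)\|_W^2=O(\rho^{-2}/k)$, and a stationary point of $F$ can have $\Gamma$ of order $\sqrt\rho$.

No sharper analysis of DFM could give Theorem 1(a) or (b).

**Proposition 3.** There is a fixed strongly convex instance on which DFM has $f(x^k)-f^*\ge1/(8k)$ for all $k\ge1$ and all $0<\rho\le10^{-3}$.

The two main new ingredients are a local safety filter (Lemma 5) and the argument for the $1/k^2$ rate (Section 6).

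**Scope.** The constant $K$ involves Hoffman constants and, in part (a), a compactness argument. Thus Theorem 1 does not conflict with worst-case lower bounds over growing dimension [9]. As in [3], the nodes keep internal variables that are not implemented. These may leave $X$, and gradients are evaluated at them. Unlike in DFM, the implemented allocation changes only at certain rounds, and no monotone descent is claimed. I do not obtain a near-$1/k$ rate for nonconvex costs with curved constraints.

## 3. Two local tools

For $v\in S$, put $\|v\|_*^2=v^TW^\dagger v$. Then $\|v\|^2\le\|v\|_*^2\le\|v\|^2/\lambda$. Subscripts $i,l$ denote nodes, and subscripts $s,t,m$ count internal iterations.

### Accelerated weighted gradient descent

We combine the weighted gradient step of [10] with Nesterov's acceleration, in the form used in [11]. Let $\phi$ be convex, block separable and $\Lambda$-smooth. Start from $x_0=v_0=a\in\mathcal A$. For $t=1,\dots,T$, put $\alpha=2/(t+1)$ and

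$$w_t=(1-\alpha)x_{t-1}+\alpha v_{t-1},\qquad v_t=v_{t-1}-\frac t{2\Lambda}W\nabla\phi(w_t),\qquad x_t=(1-\alpha)x_{t-1}+\alpha v_t .$$

Write $\mathrm{AG}(\phi,a,T)=x_T$. Multiplication by $W$ takes two neighbor exchanges, so each step is one round. The nodes store every iterate in the form $x^0+Wp$. The recursion updates $p$ block by block.

**Lemma 4.** For $x=\mathrm{AG}(\phi,a,T)$ and every $u\in\mathcal A$,

$$\phi(x)\le\phi(u)+\frac{2\Lambda\|a-u\|^2}{\lambda T^2},\tag{2}$$

$$\|x-u\|_*^2\le\frac{\|a-u\|^2}\lambda+\frac{T^2}\Lambda\Big(\phi(u)-\inf_{\mathcal A}\phi\Big).\tag{3}$$

*Proof.* The point $v_t$ minimizes $\langle\nabla\phi(w_t),v\rangle+\frac\Lambda t\|v-v_{t-1}\|_*^2$ over $\mathcal A$. Smoothness and convexity therefore give

$$\begin{aligned}\phi(x_t)&\le(1-\alpha)\phi(x_{t-1})+\alpha\Big[\phi(w_t)+\langle\nabla\phi(w_t),v_t-w_t\rangle+\tfrac\Lambda t\|v_t-v_{t-1}\|_*^2\Big]\\&\le(1-\alpha)\phi(x_{t-1})+\alpha\Big[\phi(u)+\tfrac\Lambda t\big(\|v_{t-1}-u\|_*^2-\|v_t-u\|_*^2\big)\Big].\end{aligned}$$

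Subtract $\phi(u)$, multiply by $t(t+1)/2$ and telescope:

$$\tfrac{t(t+1)}2\big(\phi(x_t)-\phi(u)\big)+\Lambda\|v_t-u\|_*^2\le\Lambda\|a-u\|_*^2 .$$

This gives (2). It also gives (3) with each $v_t$ in place of $x$, and $x_T$ is a convex combination of the $v_t$. ∎

### The safety filter

A classical way to restore feasibility is to shrink toward a Slater point. This requires a common factor that is large enough for every node. The following filter lets nodes use different factors and is feasible after any number of steps.

The input is $x=x^0+Wp$ and a floor $\vartheta\in[0,1]$. Put $u_i=\eta_iP_ip\in S_i$, with blocks $u_{il}$. Node $l$ computes

$$\delta_l=\operatorname{dist}(x_l,X_l),\qquad U_l=\sum_{i\in\mathcal N_l}\|u_{il}\|.$$

Starting from $\theta_i^0=1$, iterate

$$\tau_l^t=\frac{\delta_l+U_l\max_{i\in\mathcal N_l}\theta_i^t}{\delta_l+U_l+r_l},\qquad\theta_i^{t+1}=\max\Big\{\vartheta,\ \max_{l\in\mathcal N_i}\tau_l^t\Big\}.$$

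Each step takes two scalar exchanges. The output after $t$ steps is

$$\hat x^t=x^0+\sum_i(1-\theta_i^t)u_i .$$

**Lemma 5.** Let $U\ge\|x-x^0\|_*$, $\delta=\operatorname{dist}(x,X)/r$ and $\omega=U/(U+r)$. For all $t\ge0$:

1. $\hat x^t\in C$.
2. If $\vartheta=0$, then $\|\hat x^t-x\|\le U(\delta+\omega^t)$.
3. If $\delta+\omega^t\le\vartheta$, then $\hat x^t=(1-\vartheta)x+\vartheta x^0$.

*Proof.* Clearly $\hat x^t\in\mathcal A$. The update is an order-preserving map of $[0,1]^n$ into itself, started at the largest point. Hence $\theta^{t+1}\le\theta^t$.

Fix $l$, and let $\theta_-$ and $\theta_+$ be the minimum and maximum of $\theta_i^t$ over $\mathcal N_l$. For $i\in\mathcal N_l$ we have $\theta_i^t\ge\theta_i^{t+1}\ge\tau_l^t$. Thus $\theta_-\ge\tau_l^t$, which rearranges to

$$(1-\theta_-)\delta_l+(\theta_+-\theta_-)U_l\le\theta_-r_l .$$

Let $z_l$ be the projection of $x_l$ onto $X_l$. Then

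$$\hat x_l^t=(1-\theta_-)z_l+\theta_-x_l^0+e,\qquad e=(1-\theta_-)(x_l-z_l)-\sum_{i\in\mathcal N_l}(\theta_i^t-\theta_-)u_{il}.$$

We have just shown that $\|e\|\le\theta_-r_l$. So $\hat x_l^t$ is a convex combination of $z_l$ and a point within $r_l$ of $x_l^0$. This proves part 1.

By Cauchy–Schwarz and $\sum_{i\in\mathcal N_l}\eta_i\le1$,

$$\sum_lU_l^2\le\sum_i\eta_i\|P_ip\|^2=p^TWp=\|x-x^0\|_*^2\le U^2 .$$

If $\max_i\theta_i^t\le\delta+s$ with $s\ge0$, then

$$\tau_l^t\le\frac{\delta r_l+U_l(\delta+s)}{U_l+r_l}\le\delta+\omega s .$$

Induction gives $\vartheta\le\theta_i^t\le\max\{\vartheta,\delta+\omega^t\}$, which proves part 3. Part 2 follows from $\|\hat x_l^t-x_l\|\le U_l\max_i\theta_i^t$. ∎

All our methods implement only $x^0$ and outputs of the filter, holding each until the next is ready. **They are therefore safe, even if the supplied values of $L$, $\lambda$ or $\sigma$ are wrong.** It remains to prove the rates.

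## 4. Explicit bounds

Suppose that $f$ is convex with a minimizer $x^*$ on $C$, and let $\Delta>0$ be an upper bound on $f(x^0)-f^*$. For a convex differentiable function $h$, write

$$D_h(x)=h(x)-h(x^*)-\langle\nabla h(x^*),x-x^*\rangle\ge0 .$$

By Slater's condition, the normal cone $N_X(z)$ is generated by the gradients of the constraints active at $z$, and the polyhedral multiplier set

$$Y=\{\bar y\in N_X(x^*):P(\nabla f(x^*)+\bar y)=0\}$$

is nonempty. Since $X$ contains the ball of radius $r$ around $x^0$, every $\bar y\in Y$ satisfies

$$r\|\bar y\|\le\langle\bar y,x^*-x^0\rangle=\langle\nabla f(x^*),x^0-x^*\rangle\le\Delta.\tag{4}$$

We use the augmented Lagrangian [12] for the constraint $x\in X$:

$$\phi_{y,\beta}(x)=f(x)+\min_{z\in X}\Big\{\langle y,x-z\rangle+\frac\beta2\|x-z\|^2\Big\}.$$

The minimizer and the updated multiplier are

$$z=\Pi_X(x+y/\beta),\qquad y^+=y+\beta(x-z)\in N_X(z).\tag{5}$$

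The function $\phi_{y,\beta}$ is convex, block separable and $(L+\beta)$-smooth, with gradient $\nabla f(x)+y^+$. Also $\phi_{y,\beta}(x^*)\le f^*$.

For $x\in\mathcal A$ and $\bar y\in Y$ we have $f(x)-f^*=D_f(x)-\langle\bar y,x-x^*\rangle$. Expanding $\|y^+-\bar y\|^2$ then gives

$$\phi_{y,\beta}(x)-f^*=D_f(x)+\langle\bar y,x^*-z\rangle+\frac{\|y^+-\bar y\|^2-\|y-\bar y\|^2}{2\beta}.\tag{6}$$

The first two terms on the right are nonnegative.

**Lemma 6.** Suppose $\beta\xi\ge\Delta^2/r^2$. Then $\inf_{\mathcal A}\phi_{0,\beta}\ge f^*-\xi/2$. If $x\in\mathcal A$ and $\phi_{0,\beta}(x)\le f^*+\xi$, then

$$f(x)\le f^*+\xi,\qquad D_f(x)\le\tfrac32\xi,\qquad\operatorname{dist}(x,X)\le3\sqrt{\xi/\beta}.$$

*Proof.* We have $f\le\phi_{0,\beta}$, and (4) gives $\|\bar y\|^2\le\beta\xi$. Identity (6) yields the lower bound, the bound on $D_f$, and $\|y^+-\bar y\|^2\le3\beta\xi$. Finally, $\beta\operatorname{dist}(x,X)=\|y^+\|\le(1+\sqrt3)\sqrt{\beta\xi}$. ∎

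**Lemma 7.** Let $f$ be $\sigma$-strongly convex and $\beta_0>0$. Put $x_0=x^0$ and

$$\beta_s=2^s\beta_0,\qquad x_s=\mathrm{AG}\Big(\phi_{0,\beta_s},\,x_{s-1},\,\Big\lceil\sqrt{12(L+\beta_s)/(\sigma\lambda)}\,\Big\rceil\Big).$$

Then Lemma 6 applies to $x_s$ with $\beta=\beta_s$ and $\xi=\xi_s:=2^{-s}\max\{\Delta,\Delta^2/(r^2\beta_0)\}$. Computing $x_s$ takes $O\big((s\sqrt L+\sqrt{\beta_s})/\sqrt{\sigma\lambda}\big)$ rounds.

*Proof.* The claim holds for $s=0$. If it holds for $s-1$, then $\|x_{s-1}-x^*\|^2\le2D_f(x_{s-1})/\sigma\le6\xi_s/\sigma$. Now (2) with $u=x^*$ gives $\phi_{0,\beta_s}(x_s)\le f^*+\xi_s$. Summing the stage lengths gives the round count. ∎

### Proof of Theorem 2(a) and (b)

Suppose we have a point $x$ as in Lemma 6, with $\epsilon/10\le\xi\le\epsilon/5$ and $\beta=\Delta^2/(r^2\xi)$, and a bound $U\ge\|x-x^0\|_*$. Then $\operatorname{dist}(x,X)/r\le3\xi/\Delta$. Run the filter with $\vartheta=4\xi/\Delta$ for

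$$\big\lceil(1+U/r)\log(\Delta/\xi)\big\rceil\tag{7}$$

steps. By Lemma 5, its output is $(1-\vartheta)x+\vartheta x^0$. By convexity, this point has cost at most $f^*+\xi+\vartheta\Delta\le f^*+\epsilon$.

For (a), take $\xi=\epsilon/5$ and

$$x=\mathrm{AG}(\phi_{0,\beta},x^0,T),\qquad T=\Big\lceil R\sqrt{2(L+\beta)/(\lambda\xi)}\,\Big\rceil .$$

By (2), Lemma 6 applies. The number inside the ceiling is at least 1, so $T^2\le8R^2(L+\beta)/(\lambda\xi)$. Hence (3) gives $\|x-x^*\|_*^2\le5R^2/\lambda$, and we may take $U=4R/\sqrt\lambda$. Both $T$ and (7) are within the claimed bound.

For (b), use Lemma 7 with $\beta_0=\Delta/r^2$, and stop at the first $s$ with $\xi_s\le\epsilon/5$. We have $\|x^0-x^*\|^2\le2\Delta/\sigma$ and $\|x_s-x^*\|^2\le3\xi_s/\sigma$, so we may take $U=2\sqrt{\Delta/(\sigma\lambda)}$. Since $\log(\Delta/\xi)\le\sqrt{\Delta/\xi}$, both (7) and the count in Lemma 7 are within the claimed bound. ∎

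### Proof of Theorem 2(c)

Put $x_0=x^0$. The model $q_{x_t}$ is separable, $L$-smooth and $L$-strongly convex. Use part (b) to find $x_{t+1}\in C$ that minimizes it to within $\epsilon/2$. By (1),

$$f(x_{t+1})\le f(x_t)-\Gamma(x_t)+\epsilon/2.\tag{8}$$

Hence $\sum_{s<t}\Gamma(x_s)\le\Delta+t\epsilon/2$. Among the first $\lceil2\Delta/\epsilon\rceil\le3\Delta/\epsilon$ iterates, one has $\Gamma\le\epsilon$.

It remains to check, by induction on $t\le3\Delta/\epsilon$, that $\Delta'$ bounds the initial gap of each model. For $s<t$, strong convexity places $x_s$ and $x_{s+1}$ within $\sqrt{2\Gamma(x_s)/L}$ and $\sqrt{\epsilon/L}$, respectively, of the minimizer of $q_{x_s}$ on $C$. Therefore

$$L\|x_t-x^0\|^2\le t\sum_{s<t}\big(4\Gamma(x_s)+2\epsilon\big)\le48\Delta^2/\epsilon .$$

By (1), $q_{x_t}(x^0)-\min_Cq_{x_t}\le\Delta+L\|x_t-x^0\|^2\le\Delta'$. Multiplying the bound in (b) by the number of models proves (c). ∎

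## 5. Linear convergence

We keep the convex setting of Section 4 and use Hoffman's theorem [13] in the following form. For a polyhedron $N$ and a matrix $P$, there is $H_0$ such that

$$\operatorname{dist}\big(y,\{y'\in N:Py'=v\}\big)\le H_0\|Py-v\|$$

for all $y\in N$ and all $v$ for which that set is nonempty. The next lemma is a multiplier estimate of the kind that goes back to Robinson [14].

**Lemma 8.** For every $E$ there is $H$ such that, whenever $z\in X$, $y\in N_X(z)$ and $\|y\|\le E$,

$$\operatorname{dist}(y,Y)\le H\big(\|P(\nabla f(x^*)+y)\|+L\|z-x^*\|\big).$$

If the $g_j$ are affine and $C$ is bounded, one $H$ works for all convex objectives with the same $L$ and $\Delta$.

*Proof.* For any fixed $\delta>0$, the case $\|z-x^*\|>\delta$ follows from $\operatorname{dist}(y,Y)\le E+\Delta/r$. So assume $\|z-x^*\|\le\delta$, with $\delta$ so small that every constraint active at $z$ is active at $x^*$.

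Write $y=\sum_j\mu_j\nabla g_j(z)$, with $\mu\ge0$ supported on the constraints active at $z$. Convexity gives $\sum_j\mu_j|g_j(x^0)|\le\langle y,z-x^0\rangle$, so $\mu$ is bounded. Hence $\tilde y=\sum_j\mu_j\nabla g_j(x^*)$ lies in $N_X(x^*)$ and satisfies $\|\tilde y-y\|=O(\|z-x^*\|)$. Hoffman's theorem, applied to $\tilde y$ and $N_X(x^*)$, proves the first assertion.

For the second assertion, call an index set *attainable* if all its constraints are active at a common point of $C$. For each of the finitely many other index sets $I$, the function $\max_{j\in I}|g_j|$ is bounded away from zero on the compact set $C$. We can therefore choose $\delta$, independently of $f$, so that the set $I$ of constraints active at $z$ or at $x^*$ is attainable whenever $\|z-x^*\|\le\delta$. Let $\tilde x\in C$ attain it.

Let $N_I$ be the cone generated by the $\nabla g_j$ with $j\in I$. It contains both $y$ and $Y$. If $y'=\sum_{j\in I}\mu_j\nabla g_j$ with $\mu\ge0$ and $P(\nabla f(x^*)+y')=0$, then

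$$\sum_{j\in I}\mu_jg_j(x^*)=\langle y',x^*-\tilde x\rangle=-\langle\nabla f(x^*),x^*-\tilde x\rangle .$$

The right side does not depend on $y'$, and evaluating at an element of $Y$ shows that it is zero. So $\mu$ is supported on constraints active at $x^*$. This proves

$$Y=\{y'\in N_I:P(\nabla f(x^*)+y')=0\}.$$

Now take the largest Hoffman constant of the finitely many cones $N_I$. ∎

**Lemma 9.** Fix $E$ and put $\kappa=1/(8(1+H)^2)$. Let $\|y\|\le E$, $a\in\mathcal A$ and $\lambda T^2\ge16$. Let $x=\mathrm{AG}(\phi_{y,L},a,T)$, and define $z,y^+$ by (5) with $\beta=L$. Then for every $\bar y\in Y$,

$$\begin{aligned}&2L\big(D_f(x)+\langle\bar y,x^*-z\rangle\big)+\|y^+-\bar y\|^2\\&\qquad\le\|y-\bar y\|^2-\kappa\operatorname{dist}(y,Y)^2+\frac{16L^2}{\lambda T^2}\|a-x^*\|^2.\end{aligned}\tag{9}$$

*Proof.* Write $\phi=\phi_{y,L}$. Let $z',y'$ be given by (5) at the point $x^*$, and put $w=P\nabla\phi(x^*)=P(\nabla f(x^*)+y')$.

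We have $\|y'\|=L\operatorname{dist}(x^*+y/L,X)\le E$ and $\|y-y'\|=L\|z'-x^*\|$. Lemma 8 therefore gives

$$\operatorname{dist}(y,Y)^2\le2(1+H)^2\big(\|w\|^2+L^2\|z'-x^*\|^2\big).\tag{10}$$

Since $y'\in N_X(z')$,

$$\phi(x^*)=f^*+\langle y',x^*-z'\rangle-\tfrac L2\|z'-x^*\|^2\le f^*-\tfrac L2\|z'-x^*\|^2 .$$

Put $u=x^*-w/(2L)\in\mathcal A$. Smoothness gives $\phi(u)\le\phi(x^*)-\|w\|^2/(4L)$. Apply (2), using $\|a-u\|^2\le2\|a-x^*\|^2+\|w\|^2/(2L^2)$ and $\lambda T^2\ge16$:

$$\phi(x)-f^*\le-\frac{\|w\|^2+L^2\|z'-x^*\|^2}{8L}+\frac{8L}{\lambda T^2}\|a-x^*\|^2 .$$

Multiply by $2L$ and substitute (6) and (10). ∎

### Epochs

For Theorem 1(a) and (b) we describe an *epoch* with parameter $T$. It lasts $O(T)$ rounds, its length is known to all nodes, and it ends with a filter output. We run epochs with $T=1,2,4,\dots$. At round $k$, the last completed epoch then has $T=\Omega(k)$. It suffices to bound the error of an epoch for large $T$, since the finitely many remaining rounds are absorbed into $K$.

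### Proof of Theorem 1(b)

Start from $x_0=x^0$ and $y_0=0$. For $t<T$, let

$$x_{t+1}=\mathrm{AG}\Big(\phi_{y_t,L},\,x_t,\,\Big\lceil\sqrt{32L/(\sigma\lambda)}\,\Big\rceil\Big),$$

and update $y_{t+1}$ by (5). Define

$$V_t=L\sigma\|x_t-x^*\|^2+\operatorname{dist}(y_t,Y)^2 .$$

Then $V_0\le\bar V:=2L\Delta+\Delta^2/r^2$. Take $E=\Delta/r+\sqrt{\bar V}$. As long as $V_t\le\bar V$, we have $\|y_t\|\le E$, and (9) with $\bar y=\Pi_Y(y_t)$ gives

$$V_{t+1}\le(1-\kappa)\operatorname{dist}(y_t,Y)^2+\tfrac12L\sigma\|x_t-x^*\|^2\le(1-\kappa)V_t .$$

By induction, $V_T\le(1-\kappa)^T\bar V$.

Apply $T$ filter steps to $x_T$ with $\vartheta=0$. Lemma 5, with $U=2\sqrt{\bar V/(L\sigma\lambda)}$, shows that the output satisfies

$$\|\hat x-x^*\|\le(1+U/r)\|x_T-x^*\|+U\omega^T .$$

This is exponentially small in $T$. Hence so is

$$f(\hat x)-f^*\le\|\nabla f(x^*)\|\,\|\hat x-x^*\|+\tfrac L2\|\hat x-x^*\|^2 .\qquad∎$$

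### Proof of Theorem 1(c)

Put $x_0=x^0$. Obtain $x_{t+1}\in C$ by applying one epoch of part (b) to $q_{x_t}$, with $T=\lceil\log^2(t+2)\rceil$.

Because $C$ is compact, the initial gaps of these models and their gradients on $C$ are uniformly bounded. By the second assertion of Lemma 8, all constants in the proof of (b) are independent of $t$. The model errors are thus $O(e^{-c\log^2(t+2)})$ for some $c>0$, and they are summable.

Inequality (8), with these errors in place of $\epsilon/2$, gives $\sum_t\Gamma(x_t)<\infty$. The first $t$ models take $O(t\log^2t)$ rounds, which proves the claim. ∎

## 6. The rate $1/k^2$ without strong convexity

We now prove Theorem 1(a). Implied constants in this section depend on the instance but not on $T$.

With a fixed penalty, $O(T)$ rounds leave a constraint violation of order $1/T$. Filtering at that point could cost $1/T$ in the objective. We avoid this loss by steering the multiplier into the relative interior of $Y$. We then show that a feasible point with error $O(T^{-2})$ lies within distance $O(1/T)$, so that one strongly convex subproblem finishes the job.

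Define

$$M=\Big\{\mu\ge0:\ \mu_jg_j(x^*)=0\text{ for all }j,\quad P\Big(\nabla f(x^*)+\sum_j\mu_j\nabla g_j(x^*)\Big)=0\Big\}.$$

The set $Y$ is the image of $M$ under $\mu\mapsto\sum_j\mu_j\nabla g_j(x^*)$. Let $J$ be the set of indices that are positive in some element of $M$. By averaging, fix $\mu^\circ\in M$ with support exactly $J$, and let $y^\circ$ be its image. For $c>0$, let $Y_c$ be the image of $\{\mu\in M:\mu_j\ge c\text{ for all }j\in J\}$.

An epoch consists of Steps 1, 2 and 4. Step 3 is analysis only.

### Step 1: a multiplier near the relative interior

This step adapts the classical fact that barrier paths select multipliers of maximal support [15]. Put $\gamma=T^{-1/2}$, set $B=+\infty$ unless all $g_j<0$, and define

$$\psi(x)=f(x)+\frac\gamma2\|x-x^0\|^2+\min_z\Big\{\gamma^2B(z)+\frac{\|x-z\|^2}{2\gamma}\Big\}.$$

This function is separable, strongly convex and $(L+\gamma+1/\gamma)$-smooth. Compute $x=\mathrm{AG}(\psi,x^0,T)$, let $z$ be the inner minimizer at $x$, and set $y_0=(x-z)/\gamma$.

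**Claim.** There is $c>0$ such that $\operatorname{dist}(y_0,Y_c)\to0$ as $T\to\infty$.

*Proof.* The point $u=(1-\gamma)x^*+\gamma x^0$ satisfies $B(u)\le B(x^0)/\gamma$. Hence $\min_{\mathcal A}\psi\le f^*+O(\gamma)$.

For any $x\in\mathcal A$ and $z\in X$, convexity of $f$ and the $g_j$ gives

$$f(x)-f^*\ge\langle y^\circ,x^*-z\rangle+\langle y^\circ,z-x\rangle\ge\sum_{j\in J}\mu_j^\circ|g_j(z)|-\gamma\|y^\circ\|^2-\frac{\|x-z\|^2}{4\gamma}.$$

Consequently, if $x\in\mathcal A$ has $\psi(x)\le f^*+O(\gamma)$ and inner minimizer $z$, then

$$\sum_{j\in J}\mu_j^\circ|g_j(z)|+\frac\gamma2\|x-x^0\|^2+\gamma^2B(z)+\frac{\|x-z\|^2}{4\gamma}=O(\gamma).\tag{11}$$

In particular, the minimizer of $\psi$ on $\mathcal A$ stays bounded. By (2), the computed point $x$ has error $O(1/(\gamma T^2))=O(\gamma^3)$. It therefore satisfies (11), and smoothness gives

$$\|P\nabla\psi(x)\|^2\le2(L+\gamma+1/\gamma)\big(\psi(x)-\min_{\mathcal A}\psi\big)=O(\gamma^2).$$

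Optimality of $z$ gives $y_0=\sum_j\nu_j\nabla g_j(z)$ with $\nu_j=\gamma^2/g_j(z)^2$. From (11) we read off three facts:

- $x$ and $\nu$ stay bounded;
- $\|x-z\|\to0$ and $\nu_jg_j(z)\to0$ for all $j$;
- $|g_j(z)|=O(\gamma)$ for $j\in J$, so $\nu_j\ge c$ on $J$ for a fixed $c>0$.

Since $\nabla\psi(x)=\nabla f(x)+\gamma(x-x^0)+y_0$, every limit point $(\bar x,\bar\nu)$ of $(x,\nu)$ is a KKT pair. Thus $\bar x\in C$ minimizes $\mathcal L=f+\sum_j\bar\nu_jg_j$ on $\mathcal A$, and

$$f^*\le f(\bar x)=\mathcal L(\bar x)\le\mathcal L(x^*)\le f^* .$$

Equality holds throughout. So $\bar\nu_jg_j(x^*)=0$ for all $j$, and $x^*$ also minimizes $\mathcal L$ on $\mathcal A$. It follows that $\bar\nu\in M$ and $D_{\mathcal L}(\bar x)=0$.

If $\bar\nu_j>0$, the nonnegative function $D_{g_j}$ therefore vanishes at $\bar x$, and so $\nabla g_j(\bar x)=\nabla g_j(x^*)$. Hence every limit point of the bounded family $y_0$ lies in $Y_c$. ∎

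### Step 2: multiplier updates with a fixed penalty

Put $m=\lceil T^{1/4}\rceil$. For $t=0,\dots,m-1$, compute

$$x_{t+1}=\mathrm{AG}(\phi_{y_t,L},x^0,T_t),\qquad T_t=\big\lceil T/(m-t)^2\big\rceil,$$

and obtain $z_{t+1},y_{t+1}$ from (5). This takes $O(T)$ rounds, and the schedule needs no knowledge of $\kappa$.

For large $T$, every $T_t$ satisfies $\lambda T_t^2\ge16$. The last term of (9) at step $t$ is $\varepsilon_t=O((m-t)^4/T^2)$, so $\sum_t\varepsilon_t=O(m^5/T^2)\to0$.

By the Claim, choose $y^c\in Y_c$, depending on $T$, with $\|y_0-y^c\|\to0$. Take $E=\Delta/r+1$. For large $T$, induction using (9) with $\bar y=y^c$ shows that $\|y_t\|\le E$ and

$$\|y_t-y^c\|^2\le\|y_0-y^c\|^2+\sum_s\varepsilon_s=o(1)\qquad(0\le t\le m).\tag{12}$$

Put $e_t=\operatorname{dist}(y_t,Y)$. Using (9) with $\bar y=\Pi_Y(y_t)$ gives $e_{t+1}^2\le(1-\kappa)e_t^2+\varepsilon_t$. Therefore

$$e_{m-1}^2\le(1-\kappa)^{m-1}e_0^2+O(T^{-2})\sum_{s\ge2}(1-\kappa)^{s-2}s^4=O(T^{-2}).$$

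Let $\bar y=\Pi_Y(y_{m-1})$. By (12), $\|\bar y-y^c\|\to0$. Both vectors lie in the span of the $\nabla g_j(x^*)$ with $j\in J$. Their difference can thus be written in these gradients with coefficients tending to zero. Adding these coefficients to those of $y^c$ shows that $\bar y\in Y_{c/2}$ for large $T$.

From now on, write $x=x_m$, $z=z_m$ and $\tau=1/T$. Inequality (9) for the last update shows that $D_f(x)$, $\langle\bar y,x^*-z\rangle$ and $\|y_m-\bar y\|^2$ are all $O(\tau^2)$. Since $L(x-z)=y_m-y_{m-1}$, we obtain

$$D_f(x)=O(\tau^2),\qquad\|x-z\|=O(\tau).\tag{13}$$

Put $\ell_j(u)=\langle\nabla g_j(x^*),u-x^*\rangle$. For $j\in J$ we have $g_j=\ell_j+D_{g_j}$ and $g_j(z)\le0$, so $\ell_j(z)\le0$. Because $\bar y\in Y_{c/2}$, we also have $\frac c2\sum_{j\in J}(-\ell_j(z))\le\langle\bar y,x^*-z\rangle$. Hence

$$0\le D_{g_j}(z)\le-\ell_j(z)=O(\tau^2)\qquad(j\in J).\tag{14}$$

Finally, $x$ stays bounded. Indeed, (6) shows that $\phi=\phi_{y_{m-1},L}$ satisfies

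$$\phi(x^*)-\inf_{\mathcal A}\phi\le e_{m-1}^2/(2L)=O(T^{-2}),$$

and (3) applies with $u=x^*$.

### Step 3: a good feasible point is nearby

**Claim.** For large $T$ there is $x'\in C$ with $\|x'-x\|=O(\tau)$ and $f(x')\le f^*+O(\tau^2)$.

*Proof.* Consider the affine space

$$\mathcal F=\{u\in\mathcal A:\ell_j(u)=0\text{ for all }j\in J\}.$$

On $\mathcal F$ we have $\langle\nabla f(x^*),u-x^*\rangle=-\sum_j\mu_j^\circ\ell_j(u)=0$. So on $\mathcal F$ we have $f-f^*=D_f$, and $g_j=D_{g_j}$ for $j\in J$.

A nonnegative $\Lambda$-smooth function $h$ satisfies $\|\nabla h\|^2\le2\Lambda h$, and hence $h(u)\le2h(v)+\Lambda\|u-v\|^2$. Apply this to $D_f$ and $D_{g_j}$, using (13) and (14). Every $u\in\mathcal F$ within $O(\tau)$ of $x$ then satisfies

$$f(u)-f^*=O(\tau^2),\qquad g_j(u)=O(\tau^2)\quad(j\in J).\tag{15}$$

Next we find a fixed point of $\mathcal F$ at which the remaining constraints are strict. Consider the linear program

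$$\min\big\{\langle\nabla f(x^*),d\rangle:\ d\in S,\ \langle\nabla g_j(x^*),d\rangle\le0\text{ for all }j\text{ active at }x^*\big\}.$$

Its value is zero and its dual optimal set is $M$. The Goldman–Tucker theorem [16] states that a solvable linear program has an optimal primal-dual pair in which each inequality has either a positive slack or a positive multiplier.

For such a pair, $\langle\nabla g_j(x^*),d\rangle<0$ for every active $j\notin J$. Complementary slackness with $\mu^\circ$ gives $\langle\nabla g_j(x^*),d\rangle=0$ for $j\in J$. So for a small fixed $s>0$, the point $\tilde x=x^*+sd$ lies in $\mathcal F$ and has $g_j(\tilde x)<0$ for all $j\notin J$.

We now construct $x'$ in three moves.

1. Let $u$ be the projection of $x$ onto $\mathcal F$. By (13) and (14), $\ell_j(x)=O(\tau)$ for $j\in J$, so $\|u-x\|=O(\tau)$. Since $z\in X$ and all these points stay bounded, $g_j(u)\le O(\tau)$ for every $j$.
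2. Put $u'=(1-c_1\tau)u+c_1\tau\tilde x$. For a large enough constant $c_1$, convexity gives $g_j(u')\le0$ for $j\notin J$. Also $u'\in\mathcal F$ and $\|u'-x\|=O(\tau)$, so (15) holds at $u'$.
3. Put $x'=(1-c_2\tau^2)u'+c_2\tau^2x^0$. For a large enough constant $c_2$, all constraints hold at $x'$.

Then $\|x'-x\|=O(\tau)$, and convexity gives $f(x')\le f^*+O(\tau^2)$. ∎

### Step 4: one strongly convex subproblem

By (1) and Step 3,

$$\min_Cq_x\le f(x')+L\|x'-x\|^2\le f^*+O(\tau^2).$$

Since $x$ is bounded, (1) also gives $q_x(x^0)-\min_Cq_x=O(1)$.

Apply Lemma 7 to $q_x$ with $\sigma=\beta_0=L$ and $s=\lceil2\log_2T\rceil$. Its schedule does not use the initial gap, and it takes $O(T)$ rounds. Here $\xi_s=O(\tau^2)$ and $\beta_s\ge LT^2$. By Lemma 6 and strong convexity, the output $w\in\mathcal A$ stays bounded and satisfies

$$f(w)\le q_x(w)\le f^*+O(\tau^2),\qquad\operatorname{dist}(w,X)\le3\sqrt{\xi_s/\beta_s}=O(\tau^2).$$

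Apply $T$ filter steps to $w$ with $\vartheta=0$. By Lemma 5, the output $\hat w$ lies in $C$ and $\|\hat w-w\|=O(\tau^2)$. Since $f$ is Lipschitz on bounded sets, $f(\hat w)\le f^*+O(T^{-2})$.

The epoch lasts $O(T)$ rounds in total, so Theorem 1(a) follows. ∎

## 7. Proof of Proposition 3

Take the path $1-2-3-4$ with scalar variables, and the problem

$$\min\ \tfrac12\|x\|^2+4(x_2+x_3)\quad\text{subject to}\quad\sum_ix_i=0.2,\quad x_2,x_3\ge0 .$$

Start at $x^0=(-1,0.1,0.1,1)$. The minimizer is $x^*=(0.1,0,0,0.1)$, and on $C$,

$$f(x)-f^*=\tfrac12\|x-x^*\|^2+3.9(x_2+x_3).\tag{16}$$

Here $F=f+\rho/x_2+\rho/x_3$, and all $\eta_i=1/3$. With $L_i=1$, the quadratic models used by DFM are exact. So node $i$ proposes the minimizer of $F$ over $x^k+S_i$, and DFM adds one third of each proposed change.

DFM does not increase $F$ [1, proof of Theorem 1]. Hence every proposal has $F\le F(x^0)=1.81+20\rho<2$.

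Each neighborhood contains exactly one end node. In a proposal, let $v$ be the value at that end node and $w$ the value at a middle node of the neighborhood. Then $|v|\le2$ and $0<w\le1/2$. Optimality gives $\rho/w^2=w+4-v\in[2,7]$.

Each middle coordinate of $x^{k+1}$ is the average of three proposed values. Therefore

$$\sqrt{\rho/7}\le x_2^k,\,x_3^k\le\sqrt{\rho/2}\qquad(k\ge1).$$

A proposal can increase $x_1$ only by taking from nodes 2 and 3. Thus $x_1^{k+1}-x_1^k\le x_2^k+x_3^k$, and so $x_1^k\le-0.8+2k\sqrt\rho$.

If $k\sqrt\rho\le1/5$, then $x_1^k\le-0.4$, and the first term of (16) is at least $1/8$. Otherwise, the second term is at least $7.8\sqrt{\rho/7}>1/(8k)$. ∎
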